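\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Exact long-time Glauber dynamics of a hierarchical spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The heat-bath dynamics of the Gaussian Edwards--Anderson model on the Migdal--Kadanoff lattice is solved at long times, for every positive temperature. We prove an Eyring--Kramers formula for the relaxation rate of a spin at length scale $L$. Its barrier is a cavity free energy with mean $2\gamma(T)L^{d-1}$ and Gaussian fluctuations of order $L^{(d-1)/2}$. It follows that the epoch dynamics postulated by Scheffler, Yoshino and Maass is asymptotically exact under temperature shifts and cycles, except in narrow time windows, where we determine what replaces it. The aging autocorrelation function is obtained in closed form. It is a staircase with error-function steps and is not a power of a ratio of growing lengths.
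\end{abstract}

\maketitle

A spin glass cooled into its ordered phase ages, restarts its relaxation after a change of temperature, and recovers its earlier state when the change is undone \cite{Jonason}. Droplet theory explains these effects by a growing length and by temperature chaos \cite{FH,BM,YLB}. On the Migdal--Kadanoff (MK) lattice, Scheffler, Yoshino and Maass \cite{SYM} turned this picture into an effective dynamics that thermalizes one level of the lattice per epoch. Sasaki and Martin \cite{SM} simulated a related renormalized dynamics. Both schemes assume their separation of time scales. The microscopic dynamics has been simulated directly \cite{RR}, and its energy barriers were shown to grow as $L^{d-1}$ \cite{DM}. For random ferromagnets on the same lattices, a renormalization scheme near $T=0$ gives barriers with Gaussian fluctuations \cite{MG}. To our knowledge, neither the relaxation rates at fixed $T>0$ nor the effective dynamics have been derived for the spin glass.

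In this Letter we derive both from single spin flips. We find the rates up to a factor $1+o(1)$, prove convergence to an effective dynamics for protocols with any finite number of stages, and compute the aging function. No assumption on barriers, stiffness or chaos is made. The proofs use the large coordination numbers of the MK lattice and do not extend to the cubic lattice.

A \emph{cluster} of level $0$ is a single bond. A cluster of level $n+1$ has $p$ parallel branches between its two \emph{poles}. Each branch consists of two clusters of level $n$, its halves, joined at a spin of level $n$. We take $p$ even; dimension $d$ corresponds to $p=2^{d-1}$. A spin of level $n$ has length scale $L_n=2^n$ and $N_n=2p^n$ neighbors, all of level $0$ if $n\ge1$. Its \emph{cell} is the branch whose midpoint it is, and the two ends of that branch are its \emph{boundary spins}. The couplings $J_{ij}$ are independent standard Gaussians. Each spin is redrawn from its conditional Gibbs law at the times of a Poisson clock of rate one. The system is a cluster of level $M$ whose poles are never updated.

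All limits are taken as $n\to\infty$ with $M-n\to\infty$. Temperatures $T=1/\beta$ lie in a fixed compact subinterval of $(0,\infty)$ and may depend on $n$. A bar denotes the disorder average. ``Typically'' means with disorder probability tending to one, and estimates $o(\cdot)$ hold in this probability. We write $\Pp$ and $\E$ for the dynamics at fixed disorder.

Summing over the interior of a cluster with poles $v$ and $A$ gives $\exp(F+KS_vS_A)$. Let $Z^0$ be the same sum with the bonds at $v$ deleted. By spin reversal it does not depend on $S_A$. Put $G=F-\ln Z^0$. A single bond has $K=\beta J$ and $G=0$. Summing over the $p$ midpoints gives
\begin{equation}
K=\sum_{i=1}^p f(K_i,K_i'),\qquad G=\sum_{i=1}^p\bigl[G_i+g(K_i,K_i')\bigr],
\label{rg}
\end{equation}
where the unprimed halves are those that touch $v$, and
\[
f(K,K')=\tanh^{-1}(\tanh K\tanh K'),\qquad
g(K,K')=\tfrac12\ln\Bigl(1+\frac{\sinh^2K}{\cosh^2K'}\Bigr).
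\]
The first recursion is the usual one \cite{SY}. The second follows from $\cosh(K+K')\cosh(K-K')=\cosh^2K'+\sinh^2K$. We define the \emph{barrier} $\Gamma_v(T)$ of a spin $v$ as the sum of $G$ over the two halves of its cell.

\medskip
{\it Barriers --} Let $K_j,K_j'$ now be the couplings of independent clusters of level $j$, and set
\begin{equation}
\gamma(T)=\sum_{j\ge0}p^{-j}\,\overline{g(K_j,K_j')}.
\label{gamma}
\end{equation}

{\bf Theorem 1.} {\it The function $\gamma$ is positive and continuous. Let $v$ have level $n$ and put $N=N_n$. Jointly for finitely many temperatures, the variables $[\Gamma_v(T)-\gamma(T)N]/\sqrt N$ converge to centered Gaussians with a continuous covariance $\Sigma(T,T')$. For distinct temperatures the covariance matrix is nonsingular.}

\smallskip
{\it Proof.} Since $p$ is even, $K_j$ is a sum $Y+Y'$ of two independent, identically distributed symmetric variables. If $Q$ is the quantile function of $|Y|$, then
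\[
\overline{|K_j|}=\overline{\max(|Y|,|Y'|)}=\int_0^12zQ(z)\,dz\le\bigl(\tfrac23\overline{K_j^2}\bigr)^{1/2}.
\]
As $f^2\le|K||K'|$, Eq.~(\ref{rg}) gives
\begin{equation}
\overline{K_j^2}\le\beta^2(2p/3)^j=o(p^j).
\label{Kbound}
\end{equation}
Also $0\le g\le|K|$, so the series (\ref{gamma}) converges uniformly.

Unfold the recursion for $G$ from level $n$ down to level $j$. This gives $p^{n-j}$ independent copies of the level-$j$ variable $G$ and, for each $l=j,\dots,n-1$, a sum of $p^{n-l}$ independent copies of $g(K_l,K_l')$. By (\ref{Kbound}) the last sum has standard deviation at most $\beta p^{n/2}(2/3)^{l/2}$. Hence
\begin{equation}
\frac{\Gamma_v-\gamma N}{\sqrt N}=\frac1{\sqrt N}\sum_{\substack{\text{level-}j\text{ clusters}\\ \text{touching }v}}(G-\overline G)+O\bigl((2/3)^{j/2}\bigr)
\label{collar}
\end{equation}
in $L^2$, uniformly in $n\ge j$ and in $T$. The central limit theorem at fixed $j$, followed by $j\to\infty$, proves the convergence. The covariances converge uniformly, so $\Sigma$ is continuous.

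Consider next one of the $p^n$ equivalent bonds of a cluster that touch $v$. It joins $v$ to a spin $u$ whose other coupling is $J_u'$. Up to a constant, the mean of $G$ given that this bond equals $x$ is
\[
\chi_\beta(x)=\overline{\ln[\cosh(\beta x+y)/\cosh y]}.
\]
Here $\tanh y$ is the magnetization of $u$ at $x=0$, with $S_v=1$ and $S_A$ random, so $|y|\le\beta|J_u'|$. Orthogonal projection onto functions of single bonds gives
\[
\Var\sum_ic_iG(\beta_i)\ge p^n\Var\sum_ic_i\chi_{\beta_i}(J).
\]
Suppose the left side is $o(p^n)$, and pass to a subsequence along which each $y$ converges in law. In the limit $\sum_ic_i\chi_{\beta_i}$ is constant. But $\chi_\beta''(x)\sim4\beta^2\,\overline{e^{-2y}}\,e^{-2\beta x}$ as $x\to\infty$, with a finite positive coefficient. For distinct $\beta_i$ all $c_i$ must therefore vanish. $\square$

\medskip
{\it Relaxation times --} Consider the cell of a spin $v$ of level $n$, with fixed boundary spins $S_A,S_B$, and again put $N=N_n$. Let $\pi$ be its Gibbs law, $\pi_s$ the law conditioned on $S_v=s$, and $\tau$ the inverse spectral gap of its dynamics. The bare field on $v$ is $h=\sum_uJ_uS_u$. The renormalized field is $H=KS_A+K'S_B$, where $K,K'$ belong to the two halves. Write $\langle\cdot\rangle_0$ for the Gibbs average with $v$ deleted, and define
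\begin{equation}
r=e^{-\Gamma_v}\,\cosh H\;\langle\sech\beta h\rangle_0 .
\label{rate}
\end{equation}
We call $v$ \emph{aligned} if $S_vh\ge-N^{3/4}$.

\smallskip
{\bf Theorem 2.} {\it (i) The quantity $\sqrt N\langle\sech\beta h\rangle_0$ and its inverse are bounded in probability, and $\ln(1/r)=\Gamma_v+o(\sqrt N)$.

(ii) $r\tau\to1$.

(iii) Uniformly over initial states in which $v$ is aligned and $S_v=s$,
\begin{equation}
\Pp(v\text{ flips before time }t)\le o(1)+t\,r\,e^{o(\sqrt N)}.
\label{noflip}
\end{equation}
Uniformly also in $t\ge e^{2\gamma N/3}$, the law of the cell at time $t$ is within $o(1)$ of $e^{-rt}\pi_s+(1-e^{-rt})\pi$ in total variation.}

\smallskip
Thus the whole cell behaves as if it were redrawn from equilibrium at rate $r$.

\smallskip
{\it Proof. (a) The prefactor.} The measure $\langle\cdot\rangle_0$ does not depend on the $J_u$. For given spins $h$ is Gaussian with variance $N$, so $\overline{\langle\sech\beta h\rangle_0}=O(N^{-1/2})$.

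For the lower bound, condition on all spins of level at least $1$. The $S_u$ become independent. The variance of $h$ is $\sum_uJ_u^2\sech^2\beta J_u'$, which is typically of order $N$, and the third absolute moments sum to $O(N)$. The conditional mean $h_0$ satisfies $\overline{\langle h_0^2\rangle_0}\le N$. So, with disorder probability at least $1-\epsilon$, we have $|h_0|\le\sqrt{2N/\epsilon}$ on a set of conditionings of weight at least $1/2$. On this set the Berry--Esseen theorem gives the event $|h|\le\Delta$ a probability at least $(c_\epsilon\Delta-C)/\sqrt N$. A large constant $\Delta$ yields the lower bound. Since $H=o(\sqrt N)$ by (\ref{Kbound}), part (i) follows.

\smallskip
{\it (b) Locking.} In the \emph{held process} we keep $S_v=s$ and update all other spins as usual. Let $c=1/(1+e^{2\beta sh})$ be the flip rate of $v$. The true and held processes can be coupled until $v$ first flips. This flip therefore occurs before time $t$ with probability at most $\int_0^t\E c\,dt'$, computed in the held process.

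Take $s=1$. An update of a neighbor $u$ gives $J_uS_u>0$ with probability at least $\frac12[1+\tanh\beta(|J_u|-|J_u'|)]$, whatever the rest of the system does. Realize each update by its own uniform random number. Then $h(t)$ is bounded below by a sum of independent variables $\pm|J_u|$ with mean
\[
e^{-t}h(0)+(1-e^{-t})\sum_u|J_u|\tanh\beta(|J_u|-|J_u'|).
\]
Exchanging $J_u$ and $J_u'$ shows that each term of the last sum has disorder mean $\frac12\overline{z\tanh\beta z}>0$, where $z=|J_u|-|J_u'|$. Typically this sum exceeds $\mu N$ for a constant $\mu>0$, while $\sum|J_u|\le N$ and $\sum J_u^2\le2N$. Put $y=e^{-t}h(0)+(1-e^{-t})\mu N$. If $y>0$, Hoeffding's inequality gives
\[
\Pp\bigl(h(t)\le y/2\bigr)\le e^{-y^2/16N},\qquad \E c\le e^{-y^2/16N}+e^{-\beta y}.
\]
From any start, $y\ge\mu N/2$ after a constant time $t_0$. From an aligned start, $y\ge\mu N^{7/8}/3$ after time $N^{-1/8}$. So there is $\kappa>0$ such that, with $t_*=e^{\kappa N/2}$,
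\begin{align}
\Pp(sh<0)+\E c&\le e^{-\kappa N}&&\text{for $t\ge t_0$ and any start},\label{lock1}\\
\int_0^{t_*}\E c\,dt&=o(1)&&\text{for an aligned start}.\label{lock2}
\end{align}
These bounds also hold when the cell is part of the full lattice and its boundary spins move.

\smallskip
{\it (c) A rough bound.} Let $\tau'$ be the largest relaxation time of the $2p$ cells of level $n-1$ inside our cell, over all their boundary values. The held process is a product chain, so its relaxation time is at most $\tau'$.

Put $W_v=\sum_u|J_u|$. Replacing $S_v$ by $1$ in the Hamiltonian decouples $v$ and changes each Boltzmann weight by a factor between $e^{-2\beta W_v}$ and $e^{2\beta W_v}$. The variance and the heat-bath Dirichlet form $\cE(\varphi)=\sum_i\pi[\Var_i\varphi]$ are both built from minima of squared distances, hence monotone in the weights. This is the comparison argument of Ref.~\cite{HS}, and it gives $\tau\le e^{4\beta W_v}\tau'$.

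A spin of level $l$ has $W>2N_l+n^2$ with probability at most $e^{-n^2}$, because $\overline{e^{|J|}}<e^2$. The cell has at most $N^2$ spins and bonds. Iterating down to level $0$, where $\tau=1$, we find that typically
\begin{equation}
\tau\le e^{20\beta N},\qquad \ln(1/\pi_{\min})\le N^3,
\label{rough}
\end{equation}
where $\pi_{\min}$ is the smallest probability of a configuration.

\smallskip
{\it (d) The rate out of equilibrium.} The held process may be far from equilibrium at time $t_*$. We show that its density is nevertheless small there. Fix $R$, and let $\eta$ denote the boundedly many spins of levels $n-R,\dots,n-1$ in the cell. Let $\tau''$ be the largest relaxation time with $\eta$ also held. By (\ref{rough}) at level $n-R-1$, typically $2\tau''N^3\le t_*$ if $R$ is large.

Let $\rho_t$ be the density of the held process with respect to $\pi_s$, starting from any given configuration. Write $\cE_s$ for its Dirichlet form and $\|\cdot\|$ for the norm of $L^2(\pi_s)$. By the spectral theorem $\ln\|\rho_t\|^2$ is convex in $t$. It lies in $[0,N^3]$ and has derivative $-2\cE_s(\rho_t)/\|\rho_t\|^2$. Therefore $\cE_s(\rho_t)\le N^3\|\rho_t\|^2/2t$. At $t=\tau''N^3$ the Poincar\'e inequality at fixed $\eta$ gives
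\[
\|\rho_t-\pi_s[\rho_t|\eta]\|^2\le\tau''\cE_s(\rho_t)\le\tfrac12\|\rho_t\|^2 .
\]
Hence $\|\rho_t\|^2\le2\|\pi_s[\rho_t|\eta]\|^2\le2/\min_\eta\pi_s(\eta)$. By reversibility and the Cauchy--Schwarz inequality, the same number bounds the density pointwise at time $2t$, and so at all later times.

The law of $\eta$ is a Gibbs law with boundedly many couplings $K$ of level $n-R$. By (\ref{Kbound}), $\min_\eta\pi_s(\eta)=e^{-o(\sqrt N)}$. Thus, from any start,
\begin{equation}
\E c\le e^{o(\sqrt N)}\,\pi_s[c]\qquad(t\ge t_*).
\label{smooth}
\end{equation}

The weights of the two values of $S_v$ are $w_s=e^{sH}/2\cosh H$. The equilibrium current between them is
\[
\cJ=w_s\pi_s[c]=\frac{e^{-\Gamma_v}\langle\sech\beta h\rangle_0}{4\cosh H}=w_+w_-\,r .
\]
In particular $\pi_s[c]\le r$. Equations (\ref{lock2}) and (\ref{smooth}) now give (\ref{noflip}).

\smallskip
{\it (e) The gap.} The test function $S_v$ shows that $\tau\ge1/r$. For the converse we split the variance into local variances and a difference of means, as in Refs.~\cite{JSTV,MS}.

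Let $\nu$ be the law of the other spins at a flip of $v$ in equilibrium. It is the cavity measure reweighted by $\sech\beta h$, and $d\nu/d\pi_s=c/\pi_s[c]$ for both values of $s$. For a function $\varphi$ with restrictions $\varphi_\pm$ to $S_v=\pm1$,
\begin{align*}
\Var\varphi&=\sum_sw_s\Var_{\pi_s}\varphi_s+w_+w_-\bigl(\pi_+[\varphi_+]-\pi_-[\varphi_-]\bigr)^2,\\
\cE(\varphi)&=\sum_sw_s\cE_s(\varphi_s)+\cJ\,\nu[(\varphi_+-\varphi_-)^2].
\end{align*}
Start the held process from $\nu$ and put $I_s=\int_0^\infty(\E_\nu c-\pi_s[c])\,dt$. If $\mathcal L_s$ is its generator and $\psi=d\nu/d\pi_s-1$, then $\pi_s[\psi(-\mathcal L_s)^{-1}\psi]=I_s/\pi_s[c]$. The Cauchy--Schwarz inequality therefore gives
\[
\bigl(\nu[\varphi_s]-\pi_s[\varphi_s]\bigr)^2\le I_s\,w_s\cE_s(\varphi_s)/\cJ .
\]
Write the difference of means as the sum of two such terms and $\nu[\varphi_+-\varphi_-]$. A second use of Cauchy--Schwarz yields
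\begin{equation}
1/r\le\tau\le\tau'+(1+I_++I_-)/r .
\label{gap}
\end{equation}

By (i), $\nu(|h|>N^{3/4})\to0$. So (\ref{lock1}) and (\ref{lock2}) show that the times $t\le t_*$ contribute $o(1)$ to $I_s$. The integrand is nonnegative and, by the spectral theorem, decays at rate at least $1/\tau'$. By (\ref{smooth}), later times contribute at most $\tau're^{o(\sqrt N)}$. Hence
\begin{equation}
\tau\le[1+o(1)]/r+e^{o(\sqrt N)}\tau'.
\label{step}
\end{equation}
We have $1/r=e^{\gamma N+o(N)}$. Apply (\ref{step}) at the top $R$ levels and (\ref{rough}) below them, with $R$ fixed and $20\beta p^{-R}<\gamma$. This gives $\tau\le e^{\gamma N+o(N)}$. The same bound one level lower reads $\tau'\le e^{\gamma N/p+o(N)}$. Inserting it in (\ref{step}) proves (ii).

\smallskip
{\it (f) The two-state law.} At time $e^{2\gamma N/3}$, which is $o(1/r)$, the held process has mixed and $v$ has not flipped, with probability $1-o(1)$. We may therefore start from $\pi_s$. The Dirichlet form of the density with respect to $\pi$ is then $\cJ/w_s^2\le r/w_s$, and it decreases in time. So the squared $L^2$ distance of the density from its conditional mean given $S_v$ is always at most $\tau'r/w_s=o(1)$.

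The law of $S_v(t)$ is $\Pp(S_v(t)=s)=w_s+(1-w_s)\hat C(t)$, where $\hat C$ is the normalized equilibrium autocorrelation of $S_v$. Its spectral measure has mean $r$ and support in $[1/\tau,\infty)$. By Jensen's inequality $e^{-rt}\le\hat C(t)\le e^{-t/\tau}$, and (ii) completes the proof. $\square$

\medskip
{\it Effective dynamics --} Start the full lattice from independent fair spins. A \emph{protocol} is a fixed number of stages with temperatures $T_i$ and durations $t_i$, where $p^{-n}\ln t_i$ stays bounded away from $0$ and $\infty$. Call a spin \emph{fast} in stage $i$ if $\Gamma_v(T_i)<\ln t_i$, and \emph{slow} otherwise. The poles of the system are slow. The \emph{effective dynamics} also starts from independent fair spins. In stage $i$ it redraws all fast spins from the Gibbs law at $T_i$, conditioned on the slow ones.

\smallskip
{\bf Theorem 3.} {\it Take any cluster of level at most $n+O(1)$. The joint law of its configurations at the ends of the stages is the same for the heat-bath and the effective dynamics, up to $o(1)$ in total variation.}

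\smallskip
{\it Proof.} Choose a large constant $R$ and a cluster $\Lambda$ of level $n+R$ that contains the given one. Call its spins of level at least $n-R$, poles included, \emph{hubs}. Their number is bounded. For large $R$ the following hold typically in every stage. All spins in $\Lambda$ of level at most $n-R$ are fast, because $\Gamma_u\le\beta W_u$ and $W_u$ is bounded as in (c). The poles of $\Lambda$ are slow, and their times $t_*$ exceed all $t_i$. By Theorem 1, at most one level contains both fast and slow hubs, with all lower levels fast and all higher ones slow. Also $|\Gamma_v-\ln t_i|/\sqrt{N_n}$ is bounded away from zero in probability for each hub.

An update of a hub leaves it aligned with probability $1-o(1)$. Apply (\ref{lock1}) and (\ref{lock2}) from its first update in an interval of length $n$ at constant temperature. With probability $1-o(1)$, it keeps the resulting sign throughout the rest of the interval and is aligned at the end. So all hubs are aligned at the end of each stage. At time $n$ they are aligned and carry the signs from their first updates.

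We claim that these signs are asymptotically independent and fair, for the given disorder. Write each update as $S_i=\operatorname{sgn}(\beta h_i+\text{noise})$ with symmetric noise. Trace the first update of a hub backward through earlier updates of neighbors. The sites reached form its cone, which depends only on the clocks. Reversing the initial spins and noises in the cone reverses the outcome. It thus suffices to show that the cones are disjoint.

If two cones meet, their hubs are joined by a self-avoiding path made of two pieces, along each of which there are updates in monotone time order. One of the hubs has level at most $n+R$. The path crosses one of the boundedly many clusters of level $n-R$ that touch this hub. One half of the branch it uses is then crossed by a single piece. That half has $p^b$ crossing paths with $b=2^{n-R-1}-1$ interior sites each. The chance that one of them is updated in monotone order before time $n$ is at most $2(pn)^b/b!\to0$. This proves the claim.

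Now consider one stage, starting the first at time $n$. The poles of $\Lambda$ do not flip, by (\ref{lock2}). Go down through the slow hubs. As long as the boundary spins of a hub stay fixed, its cell evolves in isolation, and (\ref{noflip}) shows that it does not flip either. All of this holds with probability $1-o(1)$.

The fast spins form disjoint cells of hubs with slow boundary spins. These cells evolve independently until a slow hub flips. For each of them $t_i/\tau=\exp[\ln t_i-\Gamma_v+o(\sqrt{N_n})]$ is much larger than $\ln(1/\pi_{\min})$, by (\ref{rough}). Each therefore reaches its Gibbs law from any start. Induction over the stages ends the proof. $\square$

\smallskip
We say that a stage lies in \emph{epoch} $m$ if $\ln t$ is between $\gamma N_m$ and $\gamma N_{m+1}$, at a distance much larger than $\sqrt{N_m}$ from both. The fast spins in the cluster are then typically those of level at most $m$, and the effective dynamics is exactly the update of Ref.~\cite{SYM}. Its assumed time scales are replaced by
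\begin{equation}
\ln t_m\simeq2\gamma(T)\,L_m^{d-1}.
\label{growth}
\end{equation}
Between two epochs lies a \emph{step}, of width of order $(\ln t)^{1/2}$ in $\ln t$. There a spin of level $k$ is fast with probability
\begin{equation}
P_k(t)=\Phi\Bigl(\frac{\ln t-\gamma N_k}{\sqrt{\Sigma(T,T)N_k}}\Bigr),
\label{Pk}
\end{equation}
up to $o(1)$, where $\Phi$ is the standard normal distribution function.

\medskip
{\it Isothermal aging --} Fix $T$ and a level $\alpha$, and choose $x$ uniformly among the spins of that level. The bar now includes this choice. We study $C(t,t_w)=\overline{\E[S_x(t_w+t)S_x(t_w)]}$. For $k>\alpha$ let $\Lambda_k$ be the cluster of level $k$ containing $x$, and let $\langle\cdot\rangle_k$ be its Gibbs average with fixed poles.

\smallskip
{\bf Theorem 4.} {\it The Edwards--Anderson parameter $q=\lim_k\overline{\langle S_x\rangle_k^2}$ exists. If $t_w,t\to\infty$ with $\ln t/\ln t_w$ bounded away from $0$ and $\infty$, then}
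\begin{equation}
C(t,t_w)=q\prod_{k\ge0}\Bigl\{1-\tfrac12\bigl[P_k(t)-P_k(t_w)\bigr]_+\Bigr\}+o(1).
\label{aging}
\end{equation}

Here $[z]_+=\max(z,0)$. Averaging over $\alpha$ with fixed summable weights, as in Ref.~\cite{SYM}, only averages $q$. The theorem holds at every $T$. Positivity of $q$ is a static question. Extending work of Collet and Eckmann \cite{CE}, Pei \cite[Theorem A(ii)]{Pei} proved that for $p\ge4$ and small $T$ every interior spin has $\overline{\langle S_x\rangle_k^2}\ge1-O(T)$, uniformly in $k$. So $q>0$ in $d=3$ at low temperature.

\smallskip
{\it Proof. (a) The spin $x$ follows a single pole.} One pole of $\Lambda_k$ is a spin $v_k$ of level $k$. The other is a pole $A$ of $\Lambda_{k+1}$, whose second pole we call $B$. By spin reversal, $\langle S_x\rangle_k=a_kS_A+b_kS_{v_k}$. Let $K$ be the coupling of $\Lambda_k$ and $K'$ that of the other half of its branch. Given $S_A$ and $S_B$, the mean of $S_{v_k}$ is $\theta_kS_A+\theta_k'S_B$, where
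\[
\theta_k=\tfrac12[\tanh(K+K')+\tanh(K-K')],\qquad
\theta_k'=\tfrac12[\tanh(K+K')-\tanh(K-K')].
\]
The coefficients at the next level are thus $a_k+b_k\theta_k$ and $b_k\theta_k'$, as in the local-magnetization recursion of Ref.~\cite{MCC}. Since $|\theta_k|+|\theta_k'|\le1$, the sum $\ell_k=|a_k|+|b_k|$ decreases to a limit $\ell$. We show that $a_kb_k\to0$ in probability. It then follows that $q=\overline{\ell^2}$.

For this step only, use the Gibbs law of the system with free poles. The means of $S_x$ given the spins of level at least $k$ form a reverse martingale. Orthogonality of its increments gives
\[
\sum_{\alpha<k<M}\overline{b_k^2\,\langle\sech^2(KS_A+K'S_B)\rangle}\le1 .
\]
The total effective coupling between $A$ and $B$ is $f+\tilde f+Y$. Here $f=f(K,K')$, the term $\tilde f$ comes from a second branch, and $Y$ comes from the rest. Both $\tilde f$ and $Y$ are symmetric, and they are independent of each other and of the branch containing $x$.

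Let $U_k$ be the probability that $|\tilde f|\ge|f|$, given $f$. With conditional probability at least $U_k/4$ the total coupling opposes $f$. In that case $|KS_A+K'S_B|=\bigl||K|-|K'|\bigr|$ with Gibbs probability at least $1/2$. Letting $M\to\infty$, we obtain
\[
\sum_k\overline{b_k^2\sech^2(|K|-|K'|)\,U_k}\le8 .
\]
The probability that $U_k\le\epsilon$ is at most $\epsilon$, and $4|\theta_k\theta_k'|\le\sech^2(|K|-|K'|)$. Hence $b_k^2|\theta_k\theta_k'|\to0$ in probability. The recursion gives
\[
|a_{k+1}b_{k+1}|\le|a_kb_k||\theta_k'|+b_k^2|\theta_k\theta_k'|.
\]
Moving $x$ to the other half of a branch exchanges $\theta$ and $\theta'$. Averaging over the position of $x$ therefore bounds the mean of a product of $R$ consecutive factors $|\theta'|$ by $2^{-R}$. So $\limsup\overline{|a_kb_k|}\le2^{-R}$ for every $R$, as required.

\smallskip
{\it (b) Reduction to coin tosses.} Choose $n$ with $\ln t_w$ of order $p^n$. Only levels $|k-n|\le R$ matter, for a constant $R$. Call the pole of $\Lambda_k$ with the larger coefficient in modulus its \emph{root}, breaking ties by a fixed rule. Put $e_k=1$ if the root is $v_k$, and $e_k=0$ otherwise. Which pole is $v_k$ is a fair coin toss, independent of everything inside $\Lambda_k$. Thus the $e_k$ in our range are independent fair bits, independent also of $\ell_{n-R}$.

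Apply Theorem 3 to the two stages $t_w$ and $t$. Let $k_1$ and $k_2$ be the least $k$ for which $v_k$ is slow in the first and in the second stage. If $k_2\le k_1$, the two values of $S_x$ are independent given the poles of $\Lambda_{k_2}$. Their correlation is $a_{k_2}^2+b_{k_2}^2+O(|a_{k_2}b_{k_2}|)=\ell^2+o(1)$.

If $k_2>k_1$, the poles of $\Lambda_{k_1}$ and $\Lambda_{k_2}$ carry their independent initial signs. The correlation is the sum, over the poles common to both clusters, of the products of their two coefficients. By (a), only the root of $\Lambda_{k_1}$ contributes. It is a pole of $\Lambda_{k_2}$ if it is none of $v_{k_1},\dots,v_{k_2-1}$, and in that case its coefficient changes by $o(1)$. Both cases give
\begin{equation}
C(t,t_w)=\overline{\ell_{n-R}^2\prod_{|k-n|\le R}\bigl(1-e_k\mathbf 1[\ln t_w\le\Gamma_{v_k}<\ln t]\bigr)}+o(1).
\label{coins}
\end{equation}

\smallskip
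{\it (c) Independence of the barriers.} Fix the position of $x$, and let $k_0=n-R-R'$ with $R'$ a large constant. Approximate each normalized $\Gamma_{v_k}$ by the sum in (\ref{collar}), omitting the terms inside $\Lambda_{k_0}$. The $L^2$ error is $O((2/3)^{j/2}+p^{-R'/2})$. For different $k$ these sums involve disjoint bonds, so they are independent and asymptotically Gaussian.

The variables $e_k$ and $\ell_{n-R}$ depend on the other clusters of level $k_0$ only through their couplings $K$. In each such cluster, give every subcluster of level $j$ the binary word of length $k_0-j$ that records its left and right choices of halves. Our sums use only the words $0\cdots0$ and $1\cdots1$. For a word $\omega$, exchange the bonds of the two halves in all branches at the depths where $\omega$ has a $1$. This preserves the disorder law and the couplings $K$ of level $k_0$, since $f$ is symmetric. It moves our sums to the words $\omega$ and its complement.

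The words $\omega$ that begin with $0$ give $2^{k_0-j-1}$ independent copies of the family of sums. A bounded function of this family has the same covariance with a bounded function of the $e_k$ and $\ell_{n-R}$ for every copy. Averaging over the copies shows that this covariance is $O(2^{-(k_0-j)/2})$. Letting $n\to\infty$ and then $j,R'\to\infty$, the average in (\ref{coins}) factorizes. This proves (\ref{aging}). $\square$

\smallskip
If $t_w$ lies in epoch $n$ and $t$ in epoch $m\ge n$, Eq.~(\ref{aging}) gives $C\simeq q\,(L_m/L_n)^{-1}$. This proves for the microscopic dynamics the exponent $\lambda=1$ of Ref.~\cite{SYM}. Within a constant factor the limit equals $q(\ln t_w/\ln t)^{1/(d-1)}$, consistent with the logarithmic scaling observed in Ref.~\cite{RR}. For fixed $t/t_w$ the limit is simply $q$.

The power law fails inside the steps, however the growing length is defined. Take $t_a$ and $t_c$ in adjacent epochs, and $t_b$ at the center of the step between them. Then $C(t_b,t_a)$ and $C(t_c,t_b)$ both tend to $3q/4$. Any law $C=q[L(t)/L(t_w)]^{-\lambda}$ would force $C(t_c,t_a)\to9q/16$. The true limit is $q/2$.

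\medskip
{\it Temperature shift protocols --} Let the system age at $T_1$ for a time $t_w$ and then evolve at $T_2$ for a time $t$. If both stages lie in epoch $m$ of their own temperatures, Theorem 3 gives
\begin{equation}
C(t,t_w)=\overline{\langle S_x\rangle_{m+1}^{T_1}\langle S_x\rangle_{m+1}^{T_2}}+o(1),
\label{shift}
\end{equation}
with the same random pole values at both temperatures. The right side is static and symmetric in $T_1$ and $T_2$. Complete rejuvenation of this correlation is therefore equivalent to static temperature chaos in this overlap. We do not prove static chaos here. Since $T_2-T_1$ may tend to zero with $n$, Theorem 3 also covers shifts whose overlap length is comparable to $L_m$, which is the crossover regime of Ref.~\cite{SYM}.

The barriers themselves are not chaotic. By Theorem 1, their limiting correlation coefficient $\rho_{12}$ at $T_1$ and $T_2$ tends to $1$ as $T_2\to T_1$. But $\rho_{12}<1$ whenever $T_1\ne T_2$, and this has a dynamical effect. Let two stages, at fixed distinct temperatures, lie at the centers of the same step. Each thermalizes half of the spins of that level. With limiting probability $\arccos(\rho_{12})/2\pi>0$, a given spin is fast at $T_1$ and slow at $T_2$. The probability stays positive for any other pair of positions within the step. Inside a step, therefore, no rescaling of time makes the two temperatures thermalize the same spins.

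\medskip
{\it Temperature cycling --} Consider a cycle $T_1\to T_2\to T_1$ with durations $t_1,t_2,t_3$, and suppose that for some $\epsilon>0$
\begin{equation}
\ln t_3\ge(1+\epsilon)\frac{\gamma(T_1)}{\gamma(T_2)}\ln t_2 .
\label{recovery}
\end{equation}
By Theorem 1, every spin of the observed cluster that is fast in the second stage is typically fast in the third. Redrawing the larger set erases all effects of redrawing the smaller one. By Theorem 3, the configurations at the ends of the first and third stages then have asymptotically the same joint law as if the second stage had been omitted. Their overlap is $C(t_3,t_1)$ of Eq.~(\ref{aging}) at $T_1$. If also $t_3\le t_1$, it tends to $q$ and memory is complete, however strongly the second stage has rearranged the fast spins.

Conversely, suppose the second stage lies in a later epoch than the third. Then at least one whole level keeps the orientations it acquired at $T_2$. The recovery rule $L_{T_1}(t_3)=L_{T_2}(t_2)$ of Refs.~\cite{YLB,SYM} thus follows from the microscopic dynamics. With the growth law (\ref{growth}), recovery is complete by the time $t_2^{\gamma(T_1)/\gamma(T_2)+\epsilon}$, and the exponent is determined by the static series (\ref{gamma}).

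\end{document}
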